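# The Capacity Region of Large Downlink Cloud Radio Access Networks with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A downlink cloud radio access network with $K$ users and $L$ relays is studied under fast Gaussian fading. Each relay knows its own current channel gains, while the central processor learns all gains and channel outputs one symbol late. In the large-network limit, with fixed total power and finitely many path-loss classes, the capacity region is determined exactly. It is achieved by conjugate beamforming with power control and time sharing, the standard scheme of cell-free massive MIMO. The converse allows arbitrary nonlinear codes, unlimited fronthaul, and users who know every gain. With equal path loss, $L/K\to\beta$, and total power $\rho$, the sum-capacity per user tends to $\frac12\log(1+\beta\rho/(1+\rho))$. For equal path loss and finite networks, conjugate beamforming is shown to be within a constant per user of the sum-capacity whenever $L$ and $\rho$ are at most polynomial in $K$. The number of degrees of freedom is $(1+o(1))K/\log K$ for $L\ge K$.

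## I. Introduction

In a cloud radio access network (C-RAN), a central processor serves many users through simple relays, which it reaches over digital fronthaul links. The appeal of this architecture is that the relays can act as one antenna array and cancel interference. Ganguly, Hong, and Kim [1] quantified this. For $K$ users and $L$ relays, they showed that distributed decode–forward [2] achieves the downlink capacity region within $\frac12\log(eKL)$ per user. Under rich scattering, with $L/K$ bounded below by a constant greater than one, its sum-rate grows as $\frac K2\log L$.

These results assume that the central processor knows the channel while it is in use. Fading gains, however, are measured at the relays. To cancel interference, the measurements must cross the fronthaul, and the precoded signals must return, before the channel changes. When the fronthaul is too slow for this, each relay has fresh knowledge of its own gains and only stale knowledge of the others. We call this *local channel knowledge*, and we determine how much of the gain from cooperation survives it.

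### A. Large Networks

The usual transmission scheme under local knowledge is conjugate beamforming, in which each relay weights the symbol of each user by its own gain to that user. It underlies massive MIMO [3] and the cell-free architecture of Ngo, Ashikhmin, Yang, Larsson, and Marzetta [4]. Björnson, Zakhour, Gesbert, and Ottersten [5] designed other distributed precoders. Miretti, Björnson, and Gesbert [6] found the linear precoders that minimize a mean squared error under a given pattern of channel knowledge.

These works give achievable rates. They leave open whether nonlinear coding, interference alignment, feedback, or users who decode their interference could do much better. The capacity under global knowledge is an upper bound, but it grows without limit in the power, whereas the rate of conjugate beamforming saturates.

**Our contribution.** We prove that conjugate beamforming with power control and time sharing achieves the entire capacity region in the large-network limit (Theorem 1). The familiar cell-free rate expression, specialized to perfect local knowledge, is therefore a capacity formula. To our knowledge, no matching converse was previously available. The main step shows that, for a typical user, the interference produced by *any* local scheme is as harmful as Gaussian noise, even though it is a function of the messages and of gains that the user knows. The proof uses independent samples from a posterior distribution, a device from spin glass theory that is also used in random linear estimation [7].

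### B. Finite Networks

For networks of fixed size, converse results have mostly concerned degrees of freedom. Maddah-Ali and Tse [8] showed that $K$ antennas with completely stale knowledge provide $K/(1+\frac12+\dots+\frac1K)$ degrees of freedom. Davoodi and Jafar [9] introduced aligned image sets to treat knowledge of finite precision. De Kerret and Gesbert [10] and Bazco-Nogueras, de Kerret, Gesbert, and Gresset [11] studied transmitters that hold different channel estimates. Lozano, Heath, and Andrews [12] identified a different limit on cooperation, caused by the cost of learning the channel.

Local knowledge is difficult because every gain is known exactly and instantly to some transmitter, and that transmitter may also know every message.

**Our contribution.** For equal path loss, we bound the gap between the sum-capacity and the rate of conjugate beamforming for every network size and power (Theorem 2). The $K\log K$ growth found in [1] for $L$ proportional to $K$ becomes $\Theta(K)$. We also show that fresh local knowledge adds nothing, to first order, to the degrees of freedom of [8]. The proof combines the nested side information of [8] with a collision argument in the spirit of [9].

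### C. Organization of the Paper

Section II-A gives the model and a general outer bound. Section II-B presents the capacity region, Section II-C treats finite networks, and Section II-D derives scaling laws. Section III allows several antennas per relay, and Section IV concludes. Proofs are in Appendices A–C.

Logarithms are natural and rates are in nats per real dimension. We write $[n]=\{1,\dots,n\}$. For a matrix, $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_F$ denote the determinant, the operator norm, and the Frobenius norm. Lipschitz constants refer to the Euclidean or Frobenius norm. The constant $c$ may change from line to line.

## II. Downlink Communication

### A. General Model

The users are divided into classes $\mathcal K_1,\dots,\mathcal K_A$ of sizes $K_a$. The relays are divided into classes $\mathcal L_1,\dots,\mathcal L_B$ of sizes $L_b$. At time $t$, user $k\in\mathcal K_a$ receives

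$$
Y_k(t)=\sum_{b}\sqrt{d_{ab}}\sum_{l\in\mathcal L_b}G_{kl}(t)X_l(t)+Z_k(t). \tag{1}
$$

The path gains $d_{ab}\ge0$ are known constants, and all $G_{kl}(t)$ and $Z_k(t)$ are i.i.d. $\mathrm N(0,1)$. Let $g_l(t)$ be column $l$ of $G(t)$. Each relay in class $b$ has expected average power at most $\rho_b/L_b$, and $\rho=\sum_b\rho_b$.

The messages $M_1,\dots,M_K$ are independent and uniform, with rates $R_1,\dots,R_K$. Just before time $t$, the central processor knows

$$
\Omega_t=(t,\;M_1,\dots,M_K,\;G^{t-1},\;Y^{t-1}),
$$

and we include any randomness of the code in $\Omega_t$. It may send functions of $\Omega_t$ to relay $l$, up to a total of $nC_l$ nats over the blocklength $n$. Relay $l$ also observes $g_l(t)$ before it transmits. Hence

$$
X_l(t)=\phi_l(\Omega_t,g_l(t)) \tag{2}
$$

for some function $\phi_l$. User $k$ decodes from $(Y_k^n,G^n)$. A rate tuple is achievable if the average probability of error can be made to vanish.

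We call the network *fronthaul-unlimited* if all maps of the form (2) are allowed. Our converses are proved for this network, so they hold for all $C_1,\dots,C_L$.

Given a code, let $t$ be uniform on $[n]$, and drop the time index from $\Omega,G,X,Y,Z$. Then $\Omega$ is independent of $(G,Z)$. For a set $\mathcal S$ of users, define

$$
\mathcal P_{\mathcal S}=(t,\;M_{\mathcal S},\;Y_{\mathcal S}^{t-1},\;G^{t-1}).
$$

**Proposition 1 (Outer bound).** *If $(R_1,\dots,R_K)$ is achievable, then for every $\epsilon_0>0$ there is a code such that, for all disjoint $\mathcal S,\mathcal T\subseteq[K]$,*

$$
\sum_{k\in\mathcal T}R_k\le I(\Omega;Y_{\mathcal S\cup\mathcal T}\mid\mathcal P_{\mathcal S},G)-I(\Omega;Y_{\mathcal S\cup\mathcal T}\mid\mathcal P_{\mathcal S\cup\mathcal T},G)+\epsilon_0. \tag{3}
$$

For the inner bound, fix nonnegative numbers $v_{ab}$ and put $v_b=\sum_av_{ab}$. The central processor sends every message to every relay. If $\xi_k$ is the current unit-power code symbol of user $k$, relay $l\in\mathcal L_b$ transmits

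$$
X_l=\sum_a\sqrt{\frac{v_{ab}}{K_aL_b}}\sum_{k\in\mathcal K_a}G_{kl}\,\xi_k .
$$

**Proposition 2 (Conjugate beamforming inner bound).** *If every $C_l$ is at least the sum-rate, this scheme uses power $v_b/L_b$ at each relay of class $b$ and gives each user of class $a$ the rate*

$$
\frac12\log\left(1+\frac{\big(\sum_b\sqrt{L_bd_{ab}v_{ab}}\big)^2/K_a}{1+\sum_bd_{ab}(v_b+v_{ab}/K_a)}\right). \tag{4}
$$

Rate expressions of this form are standard [4].

### B. Large-Network Limit

Let $K\to\infty$ with $K_a/K\to\theta_a>0$ and $L_b/K\to\beta_b>0$, keeping $d_{ab}$ and $\rho_b$ fixed. Call $(\bar R_1,\dots,\bar R_A)$ *asymptotically achievable* if there are achievable tuples, one for each $K$, whose average rate over each class $a$ has limit inferior at least $\bar R_a$. The closure of this set is the *asymptotic capacity region*.

The limit of (4) is

$$
\Gamma_a(v)=\frac12\log\left(1+\frac{\big(\sum_b\sqrt{\beta_bd_{ab}v_{ab}}\big)^2}{\theta_a\big(1+\sum_bd_{ab}v_b\big)}\right).
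$$

Let $\mathscr R^{\mathrm{CB}}$ be the closure of the set of nonnegative tuples such that

$$
\bar R_a\le \mathsf E\,\Gamma_a(V),\qquad a\in[A],
$$

for some random power allocation $V=(V_{ab})$ with $\mathsf E\sum_aV_{ab}\le\rho_b$ for every $b$. The randomness of $V$ represents time sharing. By Carathéodory's theorem, finitely many values suffice.

**Theorem 1.** *The asymptotic capacity region of the fronthaul-unlimited network is $\mathscr R^{\mathrm{CB}}$. It is achieved with equal rates within each class and with each $C_l$ equal to the sum-rate. The achieving scheme uses neither feedback nor channel knowledge at the users.*

**Corollary 1.** *Suppose that $B=1$, $d_{a1}=1$ for all $a$, and $L/K\to\beta$. The asymptotic capacity region is*

$$
\sum_a\theta_a\big(e^{2\bar R_a}-1\big)\le\frac{\beta\rho}{1+\rho}.
$$

*In particular, the sum-capacity satisfies*

$$
\lim_{K\to\infty}\frac{C_{\mathrm{sum}}}{K}=\frac12\log\Big(1+\frac{\beta\rho}{1+\rho}\Big).
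$$

*Proof.* Here $\sum_a\theta_a(e^{2\Gamma_a(v)}-1)=\beta v_1/(1+v_1)$. The exponential is convex and the right side is increasing and concave in $v_1$, so time sharing does not enlarge the region. ∎

The converse can be summarized as follows. Reveal the messages and past outputs of a small set of users. The remaining uncertainty in the transmitted vector creates an interference floor. Since the relays choose their signals from independent channel columns, they cannot lower this floor at a typical user in the set. At a user outside the set, they can rise above the floor only by the coherent gain in $\Gamma_a$. Applying (3) along a chain of nested sets makes the floors telescope.

### C. Finite Networks

Now take $A=B=1$ and $d_{11}=1$, and write $\beta=L/K$. Conjugate beamforming gives each user the rate

$$
R^{\mathrm{CB}}=\frac12\log\Big(1+\frac{\beta\rho}{1+\rho(1+1/K)}\Big).
$$

**Theorem 2.** *There is an absolute constant $c$ such that, for all $K\ge2$, $L\ge1$, and $\rho>0$, the fronthaul-unlimited sum-capacity satisfies*

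$$
0\le\frac{C_{\mathrm{sum}}}{K}-R^{\mathrm{CB}}\le c\,\frac{\log(K+L+\rho)}{\log K}.
$$

The gap is therefore bounded whenever $L$ and $\rho$ are at most polynomial in $K$. The next result shows that the term $\log\rho/\log K$ cannot be removed.

**Theorem 3.** *For the fronthaul-unlimited network, let $\mathsf{DoF}=\limsup_{\rho\to\infty}C_{\mathrm{sum}}/(\frac12\log\rho)$. As $K\to\infty$, uniformly in $L\ge K$,*

$$
\mathsf{DoF}=(1+o(1))\frac{K}{\log K}.
$$

### D. Capacity Scaling

The rich scattering model of [1] fixes the power $P$ of each relay, so that $\rho=LP$. Theorem 2 then gives the sum-capacity within $O(K)$ in the regimes of Table I. The last column is the rate obtained in [1] for a known channel realization.

**Table I.** Sum-rate scaling for fixed $P$ and $\gamma>1$.

| $L$ vs. $K$ | Sum-capacity, local knowledge | Distributed decode–forward, global knowledge |
|---|---|---|
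| $L=\gamma K$ | $\Theta(K)$ | $\sim\frac K2\log K$ |
| $L=K^\gamma$ | $\sim(\gamma-1)\frac K2\log K$ | $\sim\gamma\frac K2\log K$ |

Additional fronthaul capacity cannot close these gaps, since the middle column already assumes that it is unlimited.

## III. MIMO C-RANs

Suppose that each relay has $N_r$ antennas and knows the current gains of all of them. This also describes clusters of $N_r$ relays that exchange fresh measurements. Let $L$ and $L_b$ now count antennas, with all antennas of a relay in the same class.

**Proposition 3.** *Theorem 1 remains true if $N_r=K^{o(1)}$. Theorem 2 remains true for $K\ge2N_r$, with $\log K$ replaced by $\log(K/N_r)$.*

Thus, at fixed total power, cooperation in clusters of subpolynomial size does not enlarge the asymptotic capacity region.

## IV. Concluding Remarks

We have determined the capacity region of the large downlink C-RAN with local channel knowledge. A large array of such relays provides coherent gain, but it cannot cancel any appreciable part of the interference.

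Several questions remain open. When the fronthaul cannot carry all messages, our outer bounds remain valid but need not be tight. The proofs use independence of the fading across time and do not cover block fading. The proof of Theorem 1 gives no useful rate of convergence.

## Appendix A. Proofs for the Large-Network Limit

We use three elementary facts.

- Let $\mathcal F$ be conditioning that includes $G$, with $Z_{\mathcal S}$ independent of $(\Omega,\mathcal F)$. Then $I(\Omega;Y_{\mathcal S}\mid\mathcal F)=h(Y_{\mathcal S}\mid\mathcal F)-h(Z_{\mathcal S})$. This quantity decreases under further conditioning of the same kind.
- For a real random variable, $h(Y)\le\log(2e\,\mathsf E|Y|)$.
- We have $\mathsf E\|G\|^2\le3(K+L)$, because $\|G\|$ has mean at most $\sqrt K+\sqrt L$ and variance at most one.

### Proofs of Propositions 1 and 2

Put $\mathcal U=\mathcal S\cup\mathcal T$. The matrix $G(t)$ is independent of the messages and the past. By Fano's inequality, for a sufficiently reliable code,

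$$
n\sum_{k\in\mathcal T}R_k\le\sum_{t}I\big(M_{\mathcal T};Y_{\mathcal U}(t)\mid M_{\mathcal S},Y_{\mathcal U}^{t-1},G^t\big)+n\epsilon_0 .
$$

Write each term as a difference of entropies. Dropping $Y_{\mathcal T}^{t-1}$ from the conditioning of the first entropy gives (3). We take $\epsilon_0$ arbitrarily small and omit it from now on.

For Proposition 2, draw the $\xi_k$ as i.i.d. $\mathrm N(0,1)$. Then $Y_k$ equals $\sum_b\sqrt{L_bd_{ab}v_{ab}/K_a}\,\xi_k$ plus a term uncorrelated with $\xi_k$. The variance of that term is the denominator in (4). Linear estimation of $\xi_k$ shows that $I(\xi_k;Y_k)$ is at least (4), so point-to-point codes achieve this rate. ∎

Time sharing now proves the direct part of Theorem 1.

### Preliminaries

For a matrix $S$ with $r$ columns $S^1,\dots,S^r$, define

$$
\psi(S)=\frac1{2r}\log|I+S^TS| .
$$

Its gradient is $S(I+S^TS)^{-1}/r$, so $\psi$ is 1-Lipschitz. We also have

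$$
\psi(S)\le\tfrac12\log\big(1+\|S\|_F^2/r\big)\le\big(\|S\|_F/\sqrt r\big)^{1/2}, \tag{5}
$$

$$
\psi(S)\le\psi(S')+\frac p{2r}\log\big(1+\|S\|_F^2/p\big)\quad\text{if }\operatorname{rank}(S-S')\le p, \tag{6}
$$

$$
0\le\frac1{2r}\sum_i\log(1+\|S^i\|^2)-\psi(S)\le\frac1{4r}\sum_{i\ne i'}\langle S^i,S^{i'}\rangle^2. \tag{7}
$$

Inequality (5) follows from concavity, and (6) from interlacing of singular values. For (7), use Hadamard's inequality and Taylor's theorem along the segment from the diagonal part of $S^TS$ to $S^TS$.

For $s\in\mathbb R^r$, let $p_s$ be the density of $s_i+Z$, where $i$ is uniform on $[r]$ and $Z\sim\mathrm N(0,1)$. Put $\mathcal I(s)=h(p_s)-h(Z)$. The first lemma is a form of the method of types.

**Lemma 1.** *For $\epsilon\in(0,1)$, there is $r_0(\epsilon)$ such that the following holds for $r\ge r_0$. The function*

$$
F(s)=\mathcal I(s)+\epsilon\|s\|_1/r
$$

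*is 1-Lipschitz, and every random vector $S\in\mathbb R^r$ satisfies*

$$
\tfrac1rI(S;S+Z^r)\le\mathsf EF(S)+\epsilon,
$$

*where $Z^r\sim\mathrm N(0,I)$ is independent of $S$.*

*Proof.* The density $p_s$ has Fisher information at most one, and $(\log p_s)''\ge-1$. Since

$$
\partial_i\mathcal I=-\tfrac1r\mathsf E(\log p_s)'(s_i+Z),
$$

the function $\mathcal I$ is $r^{-1/2}$-Lipschitz. Hence $F$ is 1-Lipschitz for $r\ge4$.

Round the entries of $s$ toward zero to multiples of $\delta=\epsilon/4$, obtaining $\bar s$. Taylor's theorem and the preceding facts give

$$
\frac1r\sum_iD\big(\mathrm N(s_i,1)\,\|\,p_{\bar s}\big)\le\mathcal I(\bar s)+\delta+\delta^2/2\le\mathcal I(s)+3\delta .
$$

The density $p_{\bar s}$ depends only on the multiset of entries of $\bar s$. The sum of $e^{-\epsilon\|\bar s\|_1}$ over these multisets is at most

$$
C_\epsilon=\prod_{z\in\mathbb Z\setminus\{0\}}\big(1-e^{-\epsilon\delta|z|}\big)^{-1}<\infty .
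$$

A mixture therefore gives a density $q$ on $\mathbb R^r$ with $q\ge C_\epsilon^{-1}e^{-\epsilon\|s\|_1}p_{\bar s}^{\otimes r}$ for every $s$. Thus

$$
I(S;S+Z^r)\le\mathsf ED\big(\mathrm N(S,I)\,\|\,q\big)\le r\,\mathsf EF(S)+3r\delta+\log C_\epsilon .
$$

Choose $r_0\ge4$ with $\log C_\epsilon\le\delta r_0$. ∎

The second lemma is where locality enters. It replaces the channel by a mean part plus a fresh Gaussian matrix.

**Lemma 2 (Decoupling).** *Fix $r$ and $\nu$. Suppose that $L=O(K)$, $\log K=o(\lambda)$, and $\lambda^3=o(K)$. Let $\mathbf X$ be an $L\times r$ matrix whose $l$th row is a function of $g_l$ alone. There is a random $K\times L$ matrix $\bar G$ for which each of the following holds with probability $1-O(e^{-\lambda})$. All estimates are uniform in the functions defining $\mathbf X$.*

*(a) For a fixed set $\mathcal L$ of columns, $\|\bar G_{\mathcal L}\|^2\le|\mathcal L|+o(K)$.*

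*(b) For a fixed diagonal matrix $W$ with $\|W\|=O(1)$ and a fixed 1-Lipschitz function $\Psi$, either $\|\mathbf X\|_F>\nu$ or*

$$
\big|\Psi(GW\mathbf X)-\mathsf E'\Psi\big((\bar G+G')W\mathbf X\big)\big|=O(\lambda).
$$

*Here $\mathsf E'$ averages only over an independent copy $G'$ of $G$.*

*Proof.* Replace each row of norm greater than $\nu$ by zero, and round the other rows to $K^{-2}\mathbb Z^r$. Call the resulting rows $\bar x_l$ and the resulting matrix $\bar{\mathbf X}$. Each $\bar x_l$ takes $K^{O(1)}$ values. Let $p_l$ be the probability of the value that occurs. By the union bound, all $p_l\ge e^{-2\lambda}$ with probability $1-O(e^{-\lambda})$.

Define column $l$ of $\bar G$ by $\bar g_l=\mathsf E[g_l\mid\bar x_l]$ if $p_l\ge e^{-2\lambda}$, and $\bar g_l=0$ otherwise.

Talagrand's inequality [13] states that a law $\mu$ can be coupled to the standard Gaussian law $\gamma$ with mean squared distance at most $2D(\mu\|\gamma)$. Given $\bar x_l$ with $p_l\ge e^{-2\lambda}$, the column $g_l$ has density at most $e^{2\lambda}$ with respect to $\gamma$. We may therefore write, under this conditional law,

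$$
g_l=g_l'+e_l,\qquad g_l'\sim\gamma,\qquad\mathsf E\|e_l\|^2\le4\lambda,\qquad\mathsf Ee_l=\bar g_l. \tag{8}
$$

In particular, $\|\bar g_l\|^2\le4\lambda$ always.

For (a), the matrices $\bar g_l\bar g_l^T$ are independent, have Frobenius norm at most $4\lambda$, and have mean $\preceq I$. The Frobenius norm of their centered sum has expectation at most $4\lambda\sqrt L$. By the bounded differences inequality [14], this norm is $O(\lambda^{3/2}\sqrt L)=o(K)$ with the required probability.

For (b), we may assume that $\|\mathbf X\|_F\le\nu$ and $\|G\|=O(\sqrt K)$, since the latter fails with probability $O(e^{-K})$. Replacing $\mathbf X$ by $\bar{\mathbf X}$ then changes both terms by $o(1)$. It suffices to prove the estimate for $\bar{\mathbf X}$, conditionally on any value with $\|\bar{\mathbf X}\|_F\le\nu+1$ and all $p_l\ge e^{-2\lambda}$.

Under this conditioning the columns $g_l$ remain independent, so we can use (8) independently for each $l$. The difference

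$$
GW\bar{\mathbf X}-(\bar G+G')W\bar{\mathbf X}=\sum_lW_{ll}(e_l-\bar g_l)\bar x_l
$$

is a sum of independent centered terms, with mean square $O(\lambda)$. The conditional mean of $\Psi(GW\bar{\mathbf X})$ is therefore within $O(\sqrt\lambda)$ of the stated value.

It remains to control fluctuations. By Gaussian concentration [14], a 1-Lipschitz function of $g_l$ differs from its mean under $\gamma$ by more than $s$ with conditional probability at most $2e^{2\lambda-s^2/2}$. It is thus conditionally sub-Gaussian with variance parameter $O(\lambda)$.

Reveal the columns one at a time. The $l$th martingale difference of $\Psi(GW\bar{\mathbf X})$ is a centered $O(\|\bar x_l\|)$-Lipschitz function of $g_l$. Their sum is sub-Gaussian with variance parameter $O(\lambda)$. Its magnitude is therefore $O(\lambda)$ with probability $1-O(e^{-\lambda})$. ∎

### Proof of the Converse in Theorem 1

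Fix a small $\epsilon>0$ and an integer $J\ge2$, and let $K\to\infty$. Constants $c$ depend only on the limiting network parameters. Let $\bar R_a$ be the average rate in class $a$. Let $W_a$ be the diagonal matrix with entry $\sqrt{d_{ab}}$ at each $l\in\mathcal L_b$.

**Step 1: Nested sets.** Order the users of each class uniformly at random. All information measures below are conditioned on, and averaged over, this ordering. Put

$$
q=\big\lfloor K^{8^{-J-1}}\big\rfloor,\qquad m_j=q^{8^j},\qquad 0\le j\le J.
$$

Define the following sets:

- $\mathcal S_j$ consists of the first $m_j$ users of every class.
- $\mathcal T_{j,a}$ consists of the next $m_j^2$ users of class $a$, and $\mathcal T_j=\bigcup_a\mathcal T_{j,a}$.
- $\mathcal B_{j,a}$ consists of the users of class $a$ in $\mathcal S_j\setminus(\mathcal S_{j-1}\cup\mathcal T_{j-1})$. Its size is $(1-o(1))m_j$.

For $j\ge1$, let $\mathcal G_j=(\mathcal P_{\mathcal S_j},G,Y_{\mathcal T_{j-1}})$ and

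$$
u_{j,a}=\frac{I(\Omega;Y_{\mathcal T_{j,a}}\mid\mathcal G_j)}{m_j^2},\qquad
w_{j,a}=\frac1{|\mathcal B_{j,a}|}\sum_{k\in\mathcal B_{j,a}}I(\Omega;Y_k\mid\mathcal G_j).
$$

By Cauchy–Schwarz, $\mathsf E\|GW_aX\|\le c\sqrt K$. A uniformly chosen user of any class thus has $\mathsf E|Y_k|\le c$. Each output consequently contributes at most $c$ to the mutual informations above.

Apply (3) with $\mathcal S=\mathcal S_j$ and $\mathcal T=\mathcal T_{j,a}$. By the chain rule, its first term is at most $cm_j+m_j^2u_{j,a}$. Its second term is at least

$$
I(\Omega;Y_{\mathcal T_{j,a}}\mid\mathcal P_{\mathcal S_{j+1}},G).
$$

Expand this expression user by user. In each term, exchange the position of the new user with that of a user in $\mathcal B_{j+1,a}$. This changes neither $\mathcal S_{j+1}$ nor the law of the ordering. Conditioning further on $Y_{\mathcal T_j}$ shows that each term is at least $w_{j+1,a}$. Hence

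$$
\bar R_a\le u_{j,a}-w_{j+1,a}+o(1),\qquad1\le j<J. \tag{9}
$$

**Step 2: Posterior samples.** Fix $j\ge1$. Given $\mathcal G_j$, draw $\Omega^1,\dots,\Omega^r$ independently from the conditional law of $\Omega$. Let $\mathbf X$ have columns $X^i$, where $X_l^i=\phi_l(\Omega^i,g_l)$. A subscript $b$ denotes restriction to $\mathcal L_b$.

We choose $r$ so that the samples are nearly orthogonal after a few directions are removed. Let $\eta_{b,1}\ge\eta_{b,2}\ge\cdots$ be the eigenvalues of $Q_b=\mathsf E[X_bX_b^T\mid\mathcal G_j]$. Obtain $U_b^i$ from $X_b^i$ by projecting out the top $\lfloor\epsilon r\rfloor$ eigenvectors. Let $\mathbf U$ have columns $U^i$. Then $\operatorname{rank}(\mathbf X-\mathbf U)\le B\epsilon r$, and

$$
\mathsf E\Big[\frac1r\sum_b\sum_{i\ne i'}\langle U_b^i,U_b^{i'}\rangle^2\,\Big|\,\mathcal G_j\Big]\le\chi_r:=r\sum_b\sum_{p>\epsilon r}\eta_{b,p}^2 .
$$

Since $p\,\eta_{b,p}\le\operatorname{tr}Q_b$, summing over all powers of two gives

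$$
\sum_r\chi_r\le\frac2\epsilon\sum_b(\operatorname{tr}Q_b)^2.
$$

The event $\sum_b\operatorname{tr}Q_b\le\rho/\epsilon$ has probability at least $1-\epsilon$, and on it the last sum is at most $c\epsilon^{-3}$. Among the first $\lceil\epsilon^{-5}\rceil$ powers of two above $r_0(\epsilon)$, we can therefore choose $r$ for which the expectation of $\chi_r$ over this event is at most $c\epsilon^2$. This $r$ may depend on $j$ and the code, but it is bounded in terms of $\epsilon$.

By Markov's inequality, with probability at least $1-c\epsilon$,

$$
\|\mathbf X\|_F^2\le\frac{r\rho}\epsilon,\qquad
\sum_b\sum_{i\ne i'}\langle U_b^i,U_b^{i'}\rangle^2\le\epsilon r. \tag{10}
$$

Define the interference floor

$$
\Phi_{j,a}=\mathsf E\,\psi(W_a\mathbf X).
$$

By (5), $0\le\Phi_{j,a}\le c$.

**Step 3: Applying the decoupling lemma.** The samples depend on $G$, but only weakly. Their conditional independence given $\mathcal G_j$ implies

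$$
I\big(G;\mathcal P_{\mathcal S_j},\Omega^1,\dots,\Omega^r\big)
\le r\,I\big(\Omega;Y_{\mathcal T_{j-1}}\mid\mathcal P_{\mathcal S_j},G\big)
\le crm_{j-1}^2. \tag{11}
$$

Take $\lambda=m_{j-1}^3$ and $\nu^2=r\rho/\epsilon$. Under the product law that makes $G$ independent of the other variables in (11), Lemma 2 applies conditionally on those variables.

If an event has probability $\pi_0$ under this product law, data processing bounds its true probability by

$$
\frac{crm_{j-1}^2+\log2}{\log(1/\pi_0)}.
$$

This is $o(1)$ when $\pi_0=O(e^{-\lambda})$. Each conclusion of Lemma 2 therefore holds with true probability $1-o(1)$.

Let $K_a'=K_a-m_j$. We apply part (a) to each $\mathcal L_b$. For each $a$, we apply part (b) with $W=W_a$ to the two 1-Lipschitz functions

$$
S\mapsto|\mathcal B_{j,a}|^{-1/2}\sum_{k\in\mathcal B_{j,a}}F(S_k),
\qquad
S\mapsto\sqrt{K_a'}\;\psi\Big(S_{\mathcal K_a\setminus\mathcal S_j}\big/\sqrt{K_a'}\Big).
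$$

Here subscripts select rows of $S$. Let $\mathcal E$ be the event on which these conclusions and (10) all hold. Then $\mathsf P(\mathcal E^c)\le c\epsilon+o(1)$.

**Step 4: The floor cannot be lowered.** Put $\mathbf S=GW_a\mathbf X$ and take $k\in\mathcal B_{j,a}$. Given $\mathcal G_j$, a uniformly chosen entry of $\mathbf S_k$, plus independent noise, has the law of $Y_k$. Conditioning on the samples gives

$$
I(\Omega;Y_k\mid\mathcal G_j)\ge\mathsf E\,\mathcal I(\mathbf S_k).
$$

Under $\mathsf E'$, each row of $(\bar G+G')W_a\mathbf X$ is Gaussian with covariance $\mathbf X^TW_a^2\mathbf X$. Lemmas 1 and 2 show that, on $\mathcal E$,

$$
\frac1{|\mathcal B_{j,a}|}\sum_{k\in\mathcal B_{j,a}}F(\mathbf S_k)\ge\psi(W_a\mathbf X)-\epsilon-O(\lambda/\sqrt{m_j}).
$$

The last term is $o(1)$. The term $\epsilon\|\mathbf S_k\|_1/r$ in $F$ has mean at most $c\epsilon$. By (5) and Cauchy–Schwarz, $\mathcal E^c$ contributes at most $c\sqrt\epsilon+o(1)$ to $\Phi_{j,a}$. Since $F\ge0$, we obtain

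$$
w_{j,a}\ge\Phi_{j,a}-c\sqrt\epsilon-o(1). \tag{12}
$$

**Step 5: The gain above the floor.** Let $\mathbf S'$ consist of the rows of $\mathbf S/\sqrt{K_a'}$ indexed by $\mathcal K_a\setminus\mathcal S_j$. Put $\Sigma=\mathbf S'^T\mathbf S'$. Round its entries to the nearest multiples of $\epsilon/r$ and add $\epsilon I/2$. This gives a discrete matrix $\hat\Sigma$ with

$$
\Sigma\preceq\hat\Sigma\preceq\Sigma+\epsilon I.
$$

The square roots of the absolute entries of $\Sigma$ have bounded means. Hence $H(\hat\Sigma)$ stays bounded as $K\to\infty$.

Add independent standard Gaussian noise to $\mathbf S$ to obtain $\mathbf Y$. Given $\mathcal G_j$, the columns of $\mathbf Y_{\mathcal T_{j,a}}$ are $r$ independent copies of $Y_{\mathcal T_{j,a}}$. Each user of $\mathcal T_{j,a}$ is uniform in $\mathcal K_a\setminus\mathcal S_j$, independently of the samples. Given $\hat\Sigma$, its row of $\mathbf Y$ therefore has second moment matrix $\preceq I+\hat\Sigma$.

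Conditioning on $\hat\Sigma$ and using the Gaussian maximum entropy bound gives

$$
u_{j,a}\le\frac{H(\hat\Sigma)}{rm_j^2}+\frac1{2r}\mathsf E\log|I+\hat\Sigma|
\le\mathsf E\,\psi(\mathbf S')+\epsilon+o(1). \tag{13}
$$

We have $\mathsf E\|\mathbf S'\|_F\le c\sqrt r$. By (5), the event $\mathcal E^c$ contributes at most $c\sqrt\epsilon+o(1)$ to (13).

Let $\bar G_a$ be the rows of $\bar G$ in class $a$. On $\mathcal E$, Lemma 2 and concavity of the log-determinant give

$$
\psi(\mathbf S')\le\psi(T_a\mathbf X)+o(1),\qquad
T_a=\begin{bmatrix}W_a\\ \bar G_aW_a/\sqrt{K_a'}\end{bmatrix},\qquad\|T_a\|\le c.
$$

Use (6) to replace $\mathbf X$ by $\mathbf U$ in both $\psi(T_a\mathbf X)$ and $\psi(W_a\mathbf X)$. By (10), this costs at most $c\epsilon\log(1/\epsilon)$. Then (7) and (10) give, on $\mathcal E$,

$$
\psi(T_a\mathbf X)-\psi(W_a\mathbf X)
\le\frac1{2r}\sum_i\log\left(1+\frac{\|\bar G_aW_aU^i\|^2/K_a'}{1+\sum_bd_{ab}\|U_b^i\|^2}\right)+c\sqrt\epsilon. \tag{14}
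$$

Let $\bar G_{ab}$ be the block of $\bar G$ with rows $\mathcal K_a$ and columns $\mathcal L_b$. Define

$$
v_{ab}^i=\frac{\|\bar G_{ab}U_b^i\|^2}{\|\bar G_{\mathcal L_b}\|^2},
$$

with $0/0=0$. Then $\sum_av_{ab}^i\le\|U_b^i\|^2\le\|X_b^i\|^2$. By the triangle inequality and Lemma 2(a),

$$
\frac{\|\bar G_aW_aU^i\|^2}{K_a'}\le\frac{1+o(1)}{\theta_a}\Big(\sum_b\sqrt{\beta_bd_{ab}v_{ab}^i}\Big)^2.
$$

The right side of (14) is thus at most $\frac1r\sum_i\Gamma_a(v^i)+c\sqrt\epsilon+o(1)$.

Set $V^{(j)}=v^i$ on $\mathcal E$, with $i$ uniform on $[r]$, and set $V^{(j)}=0$ on $\mathcal E^c$. This single allocation serves all classes and satisfies $\mathsf E\sum_aV^{(j)}_{ab}\le\rho_b$. We have proved

$$
u_{j,a}\le\Phi_{j,a}+\mathsf E\,\Gamma_a(V^{(j)})+c\sqrt\epsilon+o(1). \tag{15}
$$

**Step 6: Telescoping.** Combine (9), (12), and (15), and average over $j=1,\dots,J-1$. Let $V$ be the uniform mixture of the corresponding $V^{(j)}$. Since $0\le\Phi_{j,a}\le c$,

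$$
\bar R_a\le\mathsf E\,\Gamma_a(V)+\frac c{J-1}+c\sqrt\epsilon+o(1),\qquad a\in[A].
$$

Let $K\to\infty$, and then let $J\to\infty$ and $\epsilon\to0$. Since $\mathscr R^{\mathrm{CB}}$ is closed, the converse follows. ∎

## Appendix B. Proofs for Finite Networks

Here $c$ is absolute. Write $\bar R=\frac1K\sum_kR_k$ and $\ell=\log(K+L+\rho)$. Order the users uniformly at random, and let $\mathcal S_j$ be the first $j$ users. Define

$$
f_j=I(\Omega;Y_{\mathcal S_j}\mid\mathcal P_{\mathcal S_j},G).
$$

Let $\Omega'$ be a conditionally independent copy of $\Omega$ given $(\mathcal P_{\mathcal S_j},G,Y_{\mathcal S_j})$. Put

$$
X_l'=\phi_l(\Omega',g_l),\qquad\Delta=X-X',\qquad\delta_j=\mathsf E\log(1+\|\Delta\|^2)\le\log(1+4\rho).
$$

We use an inequality of Bobkov and Chistyakov [15]. For independent random vectors $\zeta_1,\dots,\zeta_p$ in $\mathbb R^j$ with bounded densities,

$$
\mathsf M\Big(\sum_i\zeta_i\Big)^{-2/j}\ge\frac1e\sum_i\mathsf M(\zeta_i)^{-2/j}, \tag{16}
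$$

where $\mathsf M$ denotes the essential supremum of the density.

**Lemma 3.** *For $1\le j\le K$,*

$$
f_j\ge(j/2-1)\delta_j-cj-c\log(KL).
$$

*Proof.* Abbreviate $\mathcal S=\mathcal S_j$ and $\mathcal P=\mathcal P_{\mathcal S_j}$. Data processing and the independence of $\Omega$ and $G$ give

$$
f_j=I(\Omega';G,Y_{\mathcal S}\mid\mathcal P)\ge I(\Omega';G,\Omega\mid\mathcal P)\ge I(\Omega,\Omega';G\mid\mathcal P).
$$

Round each $\Delta_l$ to the nearest multiple of $\tau=1/(KL)$, obtaining $z_l$. Define

$$
T=(1+\|z\|^2)^{j/2-1}\exp\big(-\|G_{\mathcal S}z\|^2/2\big).
$$

By the variational formula for relative entropy,

$$
f_j\ge\mathsf E\log T-\log\sup_{\omega,\omega'}\mathsf E_GT, \tag{17}
$$

where $\mathsf E_G$ fixes $(\Omega,\Omega')=(\omega,\omega')$ and draws $G$ from its original law.

Under the true law, both $Y_{\mathcal S}-G_{\mathcal S}X$ and $Y_{\mathcal S}-G_{\mathcal S}X'$ are standard Gaussian. Hence $\mathsf E\|G_{\mathcal S}\Delta\|^2\le4j$. Rounding changes $\log(1+\|\Delta\|^2)$ by at most $\log3$ and leaves $\mathsf E\|G_{\mathcal S}z\|^2\le cj$. Thus

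$$
\mathsf E\log T\ge(j/2-1)\delta_j-cj.
$$

Now fix $\omega,\omega'$. Each $z_l$ is a function of $g_l$ alone. Let $p_l$ be the probability of its realized value. Given $z$, the columns are independent. If $z_l\ne0$, the vector $z_lG_{\mathcal S,l}$ has conditional density at most $(2\pi z_l^2)^{-j/2}/p_l$.

Apply (16) to these vectors and one independent standard Gaussian vector. Evaluating the density of their sum at zero gives

$$
\mathsf E_G\big[e^{-\|G_{\mathcal S}z\|^2/2}\mid z\big]
\le e^{j/2}\Big(1+\sum_lz_l^2p_l^{2/j}\Big)^{-j/2}
\le\frac{e^{j/2}\big(1+\sum_l1/p_l\big)}{(1+\|z\|^2)^{j/2}}.
$$

The second inequality is convexity of $x^{-j/2}$, with weights proportional to $1,z_1^2,\dots,z_L^2$. Therefore

$$
\mathsf E_GT\le e^{j/2}\Big(1+L\sum_{x\in\tau\mathbb Z}\frac1{1+x^2}\Big)\le e^{j/2}\big(1+L(1+\pi/\tau)\big).
$$

Substitution in (17) proves the lemma. ∎

**Lemma 4.** *For $j,s\ge1$ with $j+s\le K$,*

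$$
s\bar R\le f_j-f_{j+s}+\frac s2\kappa_j+\log\big(e(1+\kappa_j)\big),
$$

*where*

$$
\kappa_j=1+\delta_j+\log\Big(1+\frac{3(K+L)}{K-j}\Big).
$$

*Proof.* Apply (3) with $\mathcal S=\mathcal S_j$ and with $\mathcal T$ the next $s$ users. It remains to bound $I(\Omega;Y_{\mathcal T}\mid\mathcal P_{\mathcal S},G,Y_{\mathcal S})$. Conditioning also on $\Omega'$ does not change this quantity.

Define the nonnegative integer

$$
\kappa=\Big\lceil\log\Big(1+\frac{\|G\Delta\|^2}{K-j}\Big)\Big\rceil .
$$

Then $\mathsf E\kappa\le\kappa_j$ and $H(\kappa)\le\log(e(1+\kappa_j))$. Each user $k\in\mathcal T$ is uniform outside $\mathcal S$. Given $\kappa$, the variable $Y_k-(GX')_k$ thus has second moment at most $e^\kappa$. The required mutual information is at most $H(\kappa)+\frac s2\mathsf E\kappa$. ∎

### Proof of Theorem 2

The lower bound is Proposition 2. For the upper bound, take $s=j\le K/2$ in Lemma 4 and apply Lemma 3. This yields

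$$
\bar R\le\frac12\log(1+\beta)+c+2\Big(\frac{f_j}j-\frac{f_{2j}}{2j}\Big)+\frac{c\ell}j. \tag{18}
$$

Average over $j=1,2,4,\dots$ up to $K/2$. There are $\lfloor\log_2K\rfloor$ terms. Since $f_1\le c\ell$ and all $f_j\ge0$,

$$
\bar R\le\frac12\log(1+\beta)+\frac{c\ell}{\log K}.
$$

For $\rho\ge1$, we have $R^{\mathrm{CB}}\ge\frac12\log(1+\beta/3)$, which proves the claim.

For $\rho<1$, use (3) with $\mathcal S=\emptyset$ and $\mathcal T=[K]$. The maximum entropy bound gives

$$
\bar R\le\frac12\mathsf E\log\Big(1+\frac{\|G\|^2\,\mathsf E[\|X\|^2\mid G]}K\Big)\le\frac12\log\big(1+(1+\beta)\rho\big)+\log2 .
$$

This exceeds $R^{\mathrm{CB}}\ge\frac12\log(1+\beta\rho/3)$ by at most a constant. ∎

### Proof of Theorem 3

Fix $K,L$ and let $\rho\to\infty$. Lemma 3 and Lemma 4 with $s=1$ give, for $3\le j<K$,

$$
\frac{\bar R}{j-1}\le\frac{f_j}{j-2}-\frac{f_{j+1}}{j-1}+o(\log\rho).
$$

Sum from $j=j_0\ge3$ to $K-1$, and use $f_{j_0}\le\frac{j_0}2\log\rho+O(1)$. We obtain

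$$
\mathsf{DoF}\le\frac{j_0}{j_0-2}\cdot\frac K{\log\frac{K-1}{j_0-1}}.
$$

Taking $j_0=\lceil\log K\rceil$ proves the upper bound.

For $L\ge K$, the scheme of Maddah-Ali and Tse [8] achieves $K/\sum_{i=1}^K(1/i)$ degrees of freedom. Its inputs depend only on the messages and past gains, so they satisfy (2). ∎

## Appendix C. MIMO C-RAN Proofs

Conjugate beamforming is unchanged. In the converses, $g_l$ becomes the $K\times N_r$ block of gains of relay $l$. Locality was used only in Lemmas 2 and 3.

In Lemma 2, the rounded input $\bar x_l$ becomes an $N_r\times r$ block with $K^{O(N_r)}$ possible values. The union bound requires $N_r\log K=o(\lambda)$. This holds when $N_r=K^{o(1)}$, because each $\lambda$ in Step 3 grows as a fixed positive power of $K$.

Talagrand's inequality and Gaussian concentration are dimension-free, so they apply to the blocks with the Frobenius norm. In part (a), we now have $\mathsf E\,\bar g_l\bar g_l^T\preceq N_rI$. Summing over the relays of class $b$ again gives the bound $L_bI$. This proves Lemma 2, and hence Theorem 1.

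In Lemma 3, $z_l$ becomes a vector in $(\tau\mathbb Z)^{N_r}$. The conditional density of the contribution of relay $l$ is at most $(2\pi\|z_l\|^2)^{-j/2}/p_l$. Use the exponent $j/2-N_r$ in $T$. Since

$$
\sum_{x\in(\tau\mathbb Z)^{N_r}}(1+\|x\|^2)^{-N_r}\le(1+\pi/\tau)^{N_r},
$$

the same proof gives

$$
f_j\ge(j/2-N_r)\delta_j-cj-cN_r\log(KL).
$$

The last term of (18) becomes $cN_r\ell/j$. Average over $j=N_r,2N_r,4N_r,\dots$ up to $K/2$, and use $f_{N_r}\le cN_r\ell$. This proves the second claim of Proposition 3. ∎
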